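\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\eset}{\emptyset}
\newcommand{\su}{\subset}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diam}{\operatorname{diam}}

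\title{On translation invariant Borel hulls of meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{translation invariant Borel hull operation} on the meager ideal
assigns to each meager set $A$ a meager Borel set $\psi(A)\supset A$ in such a
way that $\psi$ commutes with the translations. Filipczak, Ros{\l}anowski and
Shelah \cite{FRS} asked whether such an operation can consistently exist on
$\RR^n$. Ros{\l}anowski and Shelah \cite{RS} ruled out the analogous operation
for null sets, showed that the subgroups needed to dualise their argument may
fail to exist, and asked the question again for meager sets in $\RR$ and
$2^\om$. We prove in ZFC that no such operation exists in any non-discrete
Polish group or any non-discrete locally compact group.

In the Polish case we find counterexamples of the least possible complexity.
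There is no such operation even on the analytic meager sets. There are also a
$\si$-compact subgroup $H$ and a coanalytic meager union of cosets of $H$ such
that every Borel union of cosets covering it is comeager. Here $H$ cannot be
$G_\delta$, and the meager set cannot be analytic.

In $\RR^n$ we moreover obtain a subgroup of Hausdorff dimension zero that
leaves no Borel set invariant apart from $\eset$ and $\RR^n$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 03E15, 54H05, 54E52; Secondary 28A05, 22D05,
54H11}
\footnotetext{Key Words: Borel hull, meager, translation invariant, Polish
group, analytic, coanalytic, typical compact set}}

\section{Introduction}

Every meager set is contained in a meager Borel set, and every null set in a
Borel null set. Several papers have studied whether these covers can be chosen
in a canonical way. Monotone choices were investigated by Elekes and M\'ath\'e
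\cite{EM} for measure and by Balcerzak and Filipczak \cite{BF} for category,
and in both cases their existence is independent of ZFC. The requirement of
translation invariance goes back to \cite[Question 4.2]{EM}.

We use the definition of \cite{FRS}, stated for an arbitrary group.

\begin{definition}
Let $G$ be a topological group, let $\mathcal I$ be an ideal of subsets of $G$
and let $\mathcal F\su\mathcal I$, both closed under left translations. An
\emph{invariant Borel hull operation} on $\mathcal F$ (with respect to
$\mathcal I$) is a map $\psi$ from $\mathcal F$ to the Borel members of
$\mathcal I$ such that $A\su\psi(A)$ and $\psi(gA)=g\psi(A)$ for all
$A\in\mathcal F$ and $g\in G$.
\end{definition}

Unless stated otherwise, $\mathcal I$ is the ideal of meager sets. For
$A\su G$ put $\Stab(A)=\{g\in G: gA=A\}$. If $H$ is a subgroup, we call $A$
\emph{$H$-invariant} if $H\su\Stab(A)$, that is, if $A$ is a union of cosets
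$Hx$. The definition gives
\begin{equation}\label{eq:stab}
\Stab(A)\su\Stab(\psi(A)),
\end{equation}
and this is the only consequence of invariance that we shall use.

The earlier negative results for the meager ideal rest on the following
observation.

\begin{theorem}[\cite{FRS}]\label{t:FRS}
If $\RR^n$ has a meager subgroup that is not Lebesgue null, then there is no
invariant Borel hull operation on the meager subsets of $\RR^n$.
\end{theorem}

\begin{proof}
Let $H$ be such a subgroup and $B=\psi(H)$. Then $B$ has positive measure, and
$B+H=B$ by \eqref{eq:stab}. Let $b$ be a density point of $B$ and $h$ a point
of outer density of $H$. For every $x$ close enough to $b+h$ the set $x-B$
meets $H$. So the meager set $B=B+H$ has an interior point, which is absurd.
\end{proof}

In \cite{FRS} such subgroups were obtained from Martin's Axiom and from
certain relations between cardinal invariants. Ros{\l}anowski and Shelah
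\cite{RS} constructed in ZFC null non-meager subgroups of $\RR$ and $2^\om$,
so by the dual argument there is no invariant Borel hull operation on the null
ideal of these groups. But they also proved that, consistently, every meager
subgroup of $\RR$ or $2^\om$ is null. Po\'or \cite{Po} extended both results
to all non-discrete locally compact groups. Thus Theorem \ref{t:FRS} cannot
settle the case of category, and the following was left open.

\begin{question}[{\cite[Problem 4.2]{FRS}, \cite[Problem 5.2]{RS}}]\label{q:1}
Is it consistent with ZFC that the meager ideal of $\RR^n$, or of $2^\om$,
admits an invariant Borel hull operation?
\end{question}

We show that the answer is negative in every non-discrete Polish group
(Theorems \ref{t:analytic} and \ref{t:Ksigma}) and in every non-discrete
locally compact group (Corollary \ref{c:lc}). We work in ZFC throughout.

The descriptive set theory we need is in \cite{Ke}. In particular, we use that
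disjoint analytic sets can be separated by a Borel set, so that a set which is
both analytic and coanalytic is Borel \cite[14.7, 14.11]{Ke}, that $2^\om$
contains an analytic non-Borel set \cite[14.2]{Ke}, and that the set of
well-founded trees on $\om$ is not Borel \cite[27.1]{Ke}.

\section{When invariant hulls exist}

Let $G$ be a Polish group. We first collect the cases in which invariance can
be achieved. The arguments are standard, and we include them because they show
that the results of the next section are sharp.

On the meager Borel sets the identity is an invariant Borel hull operation.
Countably many translations cause no difficulty either.

\begin{proposition}\label{p:ctble}
If $H$ is a countable subgroup of $G$, then one can assign to every meager set
$A$ a meager $F_\si$ set $\psi(A)\supset A$ so that $\psi(hA)=h\psi(A)$ for
all $h\in H$.
\end{proposition}

\begin{proof}
Choose a representative $A$ from each orbit of $H$ on the meager sets, and a
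meager $F_\si$ set $F\supset A$. Put $\psi(hA)=HF$ for all $h\in H$.
\end{proof}

For larger subgroups we consider one invariant set at a time. The next proof
uses a special case of Vaught's transform \cite{Va}.

\begin{proposition}\label{p:Gdelta}
If $H$ is a $G_\delta$ subgroup of $G$, then every $H$-invariant meager set is
contained in an $H$-invariant meager $F_\si$ set.
\end{proposition}

\begin{proof}
Cover the given set $A$ by closed nowhere dense sets $F_i$ $(i\in\om)$. Let
$B$ be the set of those $x\in G$ for which $Ux\su F_i$ for some $i$ and some
nonempty relatively open $U\su H$. As $U$ can be taken from a countable base,
$B$ is a countable union of closed nowhere dense sets of the form
$\bigcap_{h\in U}h^{-1}F_i$. It is $H$-invariant because $(Uh^{-1})(hx)=Ux$.
If $x\in A$ then $Hx\su\bigcup_i F_i$, so the Baire Category Theorem in $H$
yields $x\in B$.
\end{proof}

\begin{proposition}\label{p:sep}
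If $H$ is an analytic subgroup of $G$, then every $H$-invariant analytic
meager set is contained in an $H$-invariant meager Borel set.
\end{proposition}

\begin{proof}
Cover the given set $A$ by a meager Borel set $F$. The set
$C=\{x: Hx\su F\}$ is coanalytic, meager and $H$-invariant, and it contains
$A$. By the separation theorem we can successively choose Borel sets $B_n$
with $A\su B_0\su C$ and $HB_n\su B_{n+1}\su C$. Their union is as required.
\end{proof}

\section{When invariant hulls do not exist}

Now we answer Question \ref{q:1}. Until Corollary \ref{c:lc}, $G$ is a
non-discrete Polish group with identity $e$. Thus $G$ has no isolated points.
For $E\su G$ let $W_n(E)$ be the set of products of at most $n$ elements of
$E\cup E^{-1}$, the empty product being $e$. Then $\gen E=\bigcup_n W_n(E)$ is
the subgroup generated by $E$, and $W_n(E)$ is compact if $E$ is. We shall
repeatedly use that
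\begin{equation}\label{eq:open}
\{z\in G: Lz\cap V=\eset\}\text{ is open if $L$ is compact and $V$ is closed.}
\end{equation}

For a Polish space $X$ let $\mathcal K(X)$ be the Polish space of its nonempty
compact subsets, with the topology of the Hausdorff metric. As usual,
\emph{typical} refers to a comeager subset of this space. Call $K\su G$
\emph{irredundant} if $x\notin\gen{K\sm\{x\}}$ for every $x\in K$.

\begin{lemma}\label{l:typical}
A typical compact subset of $G$ is an irredundant Cantor set.
\end{lemma}

\begin{proof}
It is well known that in a Polish space without isolated points a typical
compact set is a Cantor set. By the theorem of Mycielski and Kuratowski
\cite[19.1]{Ke}, given countably many meager subsets of finite powers of $G$,
no tuple of distinct points of a typical compact set belongs to any of them.
Apply this to the sets $\{(x,y_1,\dots,y_m): x=w(y_1,\dots,y_m)\}$, where
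$m\ge0$ and $w$ is a group word. They are closed, and they are nowhere dense
since $G$ has no isolated points.
\end{proof}

Fix an irredundant Cantor set $K\su G$ and a homeomorphism
$k:2^\om\times2^\om\to K$. For $s,t\in2^{<\om}$ and $\al\in2^\om$ put
\[
K(s,t)=\{k(\be,\xi): s\su\be,\ t\su\xi\},\qquad K(s)=K(s,\eset),
\]
\[
K_\al=\{k(\al,\xi):\xi\in2^\om\},\qquad
L_n(\al)=W_n\bigl(K\sm K(\al\rest n)\bigr).
\]
The set $L_n(\al)$ is compact and depends only on $\al\rest n$. For fixed
$\al$ these sets increase with $n$, and their union is $\gen{K\sm K_\al}$.

The next lemma is our main tool. For a single $\al$ it is a relative of the
theorem of Erd\H{o}s, Kunen and Mauldin \cite{EKM} that for every nonempty
perfect $P\su\RR$ there is a closed null set $N$ with $P+N=\RR$. What matters
here is that one meager set serves all $\al$ at once, and absorbs the group
$\gen{K\sm K_\al}$ as well.

\begin{lemma}\label{l:key}
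There are closed sets $V_n\su G$ $(n\in\om)$ with the following properties.
\begin{enumerate}[(1)]
\item The Borel set
$M=\{x\in G: x\in V_n\text{ for only finitely many }n\}$ is meager.
\item For all $g\in G$, $\al\in2^\om$ and $t\in2^{<\om}$ there is
$\xi\in2^\om$ extending $t$ such that
$L_n(\al)\,k(\al,\xi)\,g\cap V_n=\eset$ for every $n\ge|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s,t\in2^n$ and $i\in\{0,1\}$ consider the compact set
\[
C_i(s,t)=W_n\bigl(K\sm K(s)\bigr)\,K(s,t\conc i).
\]
The sets $C_0(s,t)$ and $C_1(s,t)$ are disjoint. Indeed, if $h_0x_0=h_1x_1$
with $h_i\in\gen{K\sm K(s)}$ and $x_i\in K(s,t\conc i)$, then
$x_0=h_0^{-1}h_1x_1\in\gen{K\sm\{x_0\}}$, contrary to irredundancy. Hence the
compact set
\[
F_n=\bigcup_{s,t\in2^n}C_0(s,t)\,C_1(s,t)^{-1}
\]
does not contain $e$. Take a sequence $(v_n)$ that visits every nonempty open
subset of $G$ infinitely often, and let $V_n$ be a closed neighbourhood of
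$v_n$ so small that $V_nV_n^{-1}\cap F_n=\eset$. For every $m$ the set
$\bigcup_{n\ge m}V_n$ has dense interior, which gives (1).

If $c_0g$ and $c_1g$ both lie in $V_n$, then $c_0c_1^{-1}\in V_nV_n^{-1}$.
Therefore, for all $g\in G$ and $s,t\in2^n$, at least one of the sets
$C_0(s,t)g$ and $C_1(s,t)g$ misses $V_n$. To obtain (2), start with
$\xi\rest|t|=t$, and for $n\ge|t|$ recursively choose $\xi(n)$ so that
$C_{\xi(n)}(\al\rest n,\xi\rest n)\,g$ misses $V_n$. This set contains
$L_n(\al)\,k(\al,\xi)\,g$.
\end{proof}

Fix $V_n$ and $M$ as in the lemma. Call $z\in G$ \emph{$(\al,m)$-free} if
$L_n(\al)z\cap V_n=\eset$ for every $n\ge m$.

\begin{theorem}\label{t:analytic}
Every non-discrete Polish group $G$ contains an analytic meager set $A$ such
that the only $\Stab(A)$-invariant Borel set containing $A$ is $G$.
\end{theorem}

\begin{proof}
Let $Z_\al$ be the set of $(\al,0)$-free points. By \eqref{eq:open} the set
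$\{(\al,z):z\in Z_\al\}$ is $G_\delta$ in $2^\om\times G$. Lemma
\ref{l:key}(2) with $t=\eset$ shows that
\begin{equation}\label{eq:meets}
K_\al g\cap Z_\al\ne\eset\quad\text{for all }\al\in2^\om,\ g\in G.
\end{equation}
For $T\su2^\om$ define
\[
A_T=\bigcup_{\al\in T}\gen{K\sm K_\al}\,Z_\al .
\]
If $h\in\gen{K\sm K_\al}$ and $z\in Z_\al$, then for all large $n$ we have
$h\in L_n(\al)$ and so $hz\notin V_n$. Thus $A_T\su M$, and $A_T$ is meager.
If $\be\notin T$, then $K_\be\su K\sm K_\al$ for every $\al\in T$, and
therefore $K_\be\su\Stab(A_T)$.

Suppose that $B\ne G$ is a $\Stab(A_T)$-invariant set containing $A_T$. We
claim that $T$ can be read off from $B$, namely
\begin{equation}\label{eq:recover}
T=\{\al\in2^\om: Z_\al\su B\}.
\end{equation}
If $\al\in T$, then $Z_\al\su A_T\su B$. If $\al\notin T$, pick $g\notin B$.
Since $K_\al\su\Stab(B)$, the set $K_\al g$ is disjoint from $B$, and
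\eqref{eq:meets} gives $Z_\al\not\su B$. This proves the claim.

Now let $T$ be analytic but not Borel, and put $A=A_T$. Then $A$ is analytic,
being the image of the analytic set
\[
\{(\al,h,z):\al\in T,\ z\in Z_\al,\ h\in L_n(\al)\text{ for some }n\}
\]
under the map $(\al,h,z)\mapsto hz$. If a set $B$ as above were Borel, then by
\eqref{eq:recover} $T$ would also be coanalytic, and hence Borel.
\end{proof}

Together with \eqref{eq:stab} this answers Question \ref{q:1}.

\begin{corollary}\label{c:main}
In a non-discrete Polish group there is no invariant Borel hull operation on
the meager sets, or even on the analytic meager sets.
\end{corollary}

\begin{remark}
Allowing more complicated hulls does not help. Suppose that $\psi$ commutes
with the left translations and assigns to each meager set an arbitrary
superset other than $G$. By \eqref{eq:recover} the map $T\mapsto\psi(A_T)$ is
injective, so $\psi$ takes $2^{\mathfrak c}$ values. In particular, they
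cannot all be projective.
\end{remark}

By Proposition \ref{p:sep}, the group $\Stab(A)$ in Theorem \ref{t:analytic}
is not analytic. Our next aim is to make the group as simple as possible. For
this we need to pass from an $(\al,m)$-free point to a nearby
$(\be,m')$-free point, while keeping control of the indices between $m$ and
$m'$.

\begin{lemma}\label{l:switch}
Let $\al,\be\in2^\om$ with $\al(0)\ne\be(0)$, let $m\ge2$, and let $z$ be an
$(\al,m)$-free point of an open set $U\su G$. Let $N$ be a relatively open
subset of $K$ meeting $K_\be$, and let $D\su G$ be open and dense. Then for
every sufficiently large $m'$ there are $z'\in U$ and $x'\in N\cap K_\be$ such
that
\begin{enumerate}[(a)]
\item $z'$ is $(\be,m')$-free,
\item $(x')^{-1}z'\in D$,
\item $W_{n-2}\bigl(K\sm K(\al\rest n)\bigr)\,z'\cap V_n=\eset$ whenever
$m\le n<m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $x=k(\be,\eta)\in N$ and put $g_0=x^{-1}z$. The compact set
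$P=K_\be\cap K(\eset,\eta\rest m')$ shrinks to $\{x\}$ as $m'\to\infty$, so
for large $m'$ we have $P\su N$ and $Pg_0\su U$. Fix such an $m'$. Since
$\al(0)\ne\be(0)$, we have $x\in P\su K\sm K(\al\rest n)$ for $n\ge1$. So for
$n\ge m$ the set $W_{n-2}(K\sm K(\al\rest n))Pg_0$ is contained in
$L_n(\al)z$, which misses $V_n$. Hence $g=g_0$ satisfies
\[
Pg\su U,\qquad
W_{n-2}\bigl(K\sm K(\al\rest n)\bigr)Pg\cap V_n=\eset\quad(m\le n<m').
\]
By \eqref{eq:open} these finitely many conditions define an open set, so they
also hold for some $g\in D$. Lemma \ref{l:key}(2), applied to this $g$, to
$\be$ and to $t=\eta\rest m'$, provides $x'\in P$ such that $z'=x'g$ is
$(\be,m')$-free. The remaining requirements follow from the choice of $g$.
\end{proof}

\begin{theorem}\label{t:Ksigma}
Every non-discrete Polish group contains a $\si$-compact subgroup $H$ and an
$H$-invariant coanalytic meager set $A$ such that every $H$-invariant Borel
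set containing $A$ is comeager.
\end{theorem}

\begin{proof}
Let $K^1=\{k(\al,\xi):\al(0)=1\}$, and put
\[
H=\gen{K^1},\qquad A=\{x\in G: Hx\su M\}.
\]
Then $H$ is $\si$-compact, and $A$ is an $H$-invariant subset of $M$ whose
complement $H(G\sm M)$ is analytic. Suppose that $B\supset A$ is an
$H$-invariant Borel set that is not comeager. By the Baire property there are
a nonempty open set $O$ and dense open sets $D_0\supset D_1\supset\dots$ such
that $O\cap\bigcap_jD_j$ is disjoint from $B$. To every nonempty tree $T$ on
$\om$ we shall assign a point $z(T)\in G$, depending continuously on $T$, so
that $z(T)\in B$ iff $T$ is well-founded. This is a contradiction, as the
well-founded trees do not form a Borel set.

Fix a complete compatible metric on $G$, and an enumeration
$\si_0,\si_1,\dots$ of $\om^{<\om}$ without repetitions in which every
sequence comes after its proper initial segments. Let $o\in2^\om$ be the
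constant zero sequence. Note that $K^1\su K\sm K(o\rest n)$ for $n\ge1$.

Given $T$, at step $j$ we choose an open set $U_j$, an integer $m_j\ge2$ and
an $(o,m_j)$-free point $z_j\in U_j$. If $\si=\si_j\in T$, we also choose
$s_\si,t_\si\in2^{<\om}$, and we write $N_\si=K(s_\si,t_\si)$. For
$\si=\tau\conc i\in T$ let $r_\si$ be $s_\tau$ followed by $i$ zeros and a
one. For $j\ge1$ put
\[
E_j=\begin{cases}
K^1\sm K(r_{\si_j})&\text{if }\si_j\in T,\\
K^1&\text{otherwise.}
\end{cases}
\]
We require the following.
\begin{enumerate}[(i)]
\item $\diam U_j\le2^{-j}$, and if $j\ge1$ then $\overline{U_j}\su U_{j-1}$
and $m_j>m_{j-1}$.
\item $N_\eset\su K^1$, and $N_\si\su N_\tau\cap K(r_\si)$ whenever
$\si=\tau\conc i\in T$.
\item If $\si_j\in T$, then $N_{\si_j}^{-1}U_j\su O\cap D_j$.
\item If $j\ge1$ and $m_{j-1}\le n<m_j$, then
$W_{n-2}(E_j)\,U_j\cap V_n=\eset$.
\end{enumerate}

For step $0$ observe that the points which are $(o,m)$-free for some $m$ are
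dense in $G$. Indeed, given $y\in G$, Lemma \ref{l:key}(2) with
$g=k(o,o)^{-1}y$, $\al=o$ and $t=o\rest m$ yields $(o,m)$-free points that
tend to $y$ as $m\to\infty$. So pick $x\in K^1$, then $m_0\ge2$ and an
$(o,m_0)$-free point $z_0\in x(O\cap D_0)$. Let $N_\eset$ and $U_0$ be small
enough neighbourhoods of $x$ and $z_0$.

Let $j\ge1$. If $\si_j\notin T$, put $z_j=z_{j-1}$ and $m_j=m_{j-1}+1$. Since
$W_{n-2}(K^1)\su L_n(o)$ for $n\ge2$, by \eqref{eq:open} every small enough
open neighbourhood $U_j$ of $z_j$ satisfies (i) and (iv).

Now suppose that $\si=\si_j=\tau\conc i\in T$. Choose $\be\in2^\om$ extending
$r_\si$. As $\be$ extends $s_\tau$, the set $N_\tau$ meets $K_\be$, and
$\be(0)=1$. Apply Lemma \ref{l:switch} to the pair $o,\be$ with $m=m_{j-1}$,
$z=z_{j-1}$, $U=U_{j-1}$, $N=N_\tau$ and $D=D_j$. We obtain
$m'>\max\{m_{j-1},|r_\si|\}$, a $(\be,m')$-free point $z'\in U_{j-1}$ and
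$x'\in N_\tau\cap K_\be$. By (iii) for $\tau$ we have $(x')^{-1}z'\in O$.
Together with (b) and (c) this shows that $z'$ belongs to the open set $U'$ of
all $y\in U_{j-1}$ such that
\[
(x')^{-1}y\in O\cap D_j,\qquad
W_{n-2}(K^1)\,y\cap V_n=\eset\quad(m_{j-1}\le n<m').
\]
Apply Lemma \ref{l:switch} once more, this time to the pair $\be,o$ with
$m=m'$, $z=z'$, $U=U'$, $N=K$ and $D=G$. We obtain $m_j>m'$ and an
$(o,m_j)$-free point $z_j\in U'$ such that
\[
W_{n-2}\bigl(K\sm K(\be\rest n)\bigr)\,z_j\cap V_n=\eset\quad(m'\le n<m_j).
\]
For $n\ge m'$ we have $K(\be\rest n)\su K(r_\si)$, so
$E_j\su K\sm K(\be\rest n)$. Also $E_j\su K^1$. Therefore
$W_{n-2}(E_j)z_j$ misses $V_n$ for all $m_{j-1}\le n<m_j$. Moreover,
$x'\in N_\tau\cap K(r_\si)$ and $(x')^{-1}z_j\in O\cap D_j$. Hence (i)--(iv)
hold if $N_\si$ and $U_j$ are small enough neighbourhoods of $x'$ and $z_j$.
This completes the recursion.

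Let $z(T)$ be the unique point of $\bigcap_jU_j$. We can make the choices at
step $j$ depend only on $T\cap\{\si_0,\dots,\si_j\}$, and then $T\mapsto z(T)$
is continuous by (i).

Assume that $T$ has an infinite branch $b$. By (ii) and compactness there is a
point $x\in\bigcap_lN_{b\rest l}\su H$. By (iii), $x^{-1}z(T)\in O\cap D_j$
for infinitely many $j$, and so for all $j$. Thus $x^{-1}z(T)\notin B$, and by
invariance $z(T)\notin B$.

Assume that $T$ is well-founded. By (ii), $s_\si$ extends $r_\si$. From the
definition of $r_\si$ it follows that $K(r_\si)$ and $K(r_{\si'})$ are
disjoint whenever $\si,\si'\in T$ are incomparable. So for each $x\in K$ the
nonempty $\si\in T$ with $x\in K(r_\si)$ form a chain, which has to be finite.
Consequently each $x\in K^1$ belongs to $E_j$ for all large $j$. Now let
$h\in H$. There are a finite set $F\su K^1$ and $p\in\om$ with $h\in W_p(F)$.
For all large $j$ we have $F\su E_j$ and $m_{j-1}\ge p+2$, so (iv) shows that
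$hz(T)\notin V_n$ for all large $n$. Hence $Hz(T)\su M$, that is,
$z(T)\in A\su B$.
\end{proof}

By Propositions \ref{p:Gdelta} and \ref{p:sep}, in Theorem \ref{t:Ksigma} the
$F_\si$ group $H$ cannot be replaced by a $G_\delta$ one, and the coanalytic
set $A$ cannot be replaced by an analytic one. Since $K$ was an arbitrary
irredundant Cantor set and $H$ is generated by a subset of $K$, we also obtain
the following counterpart of Proposition \ref{p:ctble}.

\begin{corollary}
For a typical compact subset $K$ of a non-discrete Polish group, one cannot
assign to every meager set $A$ a meager Borel set $\psi(A)\supset A$ so that
$\psi(xA)=x\psi(A)$ for all $x\in K$.
\end{corollary}

We turn to locally compact groups. Here the set without an invariant hull can
be a subgroup, as in Theorem \ref{t:FRS}. By \cite{RS} we cannot hope to make
it non-null in ZFC, but it turns out that it can be extremely small. We apply
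the Baire Category Theorem in a space of compact sets with a prescribed
projection, as in K\"orner's construction of Besicovitch sets \cite{Ko}.

\begin{theorem}\label{t:subgroup}
Let $G$ be a non-discrete locally compact Polish group, and let $\mathcal J$
be a $G_\delta$ subset of $\mathcal K(G)$ containing all nonempty finite sets.
Then $G$ has a subgroup $H$, covered by countably many members of
$\mathcal J$, such that the only $H$-invariant Borel sets are $\eset$ and $G$.
\end{theorem}

\begin{proof}
Fix a compact set $C\su G$ with nonempty interior and a dense set
$Q=\{q_n:n\in\om\}$. Then $QC=G$. Let $\mathcal R$ be the family of those
compact sets $R\su2^\om\times C\times G$ whose projection to the first two
coordinates is all of $2^\om\times C$. It is a nonempty closed subset of
$\mathcal K(2^\om\times C\times G)$. Put
\[
\pi_0(\al,g,x)=x,\qquad\pi_1(\al,g,x)=x^{-1}g.
\]
For $R\in\mathcal R$, $i\in\{0,1\}$ and a function $c:2^\om\to\{0,1\}$ define
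\[
X^i_\al(R)=\{\pi_i(\al,g,x):(\al,g,x)\in R\},\qquad
X_c(R)=\bigcup_{\al\in2^\om}X_\al^{c(\al)}(R).
\]
As $x\cdot x^{-1}g=g$, we have
\begin{equation}\label{eq:product}
C\su X^0_\al(R)\,X^1_\al(R)\quad\text{for every }\al\in2^\om.
\end{equation}

Let $c$ be continuous. We claim that the sets $R$ for which $X_c(R)$ is finite
are dense in $\mathcal R$. Let $R\in\mathcal R$ and $\e>0$. For
$p=(\al_0,g_0,x_0)\in R$ define a continuous map $\ph_p:2^\om\times C\to G$ by
\[
\ph_p(\al,g)=\begin{cases}
x_0&\text{if }c(\al_0)=0,\\
gg_0^{-1}x_0&\text{if }c(\al_0)=1.
\end{cases}
\]
The graph of $\ph_p$ passes through $p$, and $\pi_{c(\al_0)}$ is constant on
it. Choose a compact neighbourhood $I_p$ of $(\al_0,g_0)$ in $2^\om\times C$
so small that $c(\al)=c(\al_0)$ for $(\al,g)\in I_p$, and the graph $\Gamma_p$
of $\ph_p\rest I_p$ lies within distance $\e$ of $p$. By compactness there is
a finite $\e$-dense set $P\su R$ such that the sets $I_p$ $(p\in P)$ cover
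$2^\om\times C$. Then $R'=\bigcup_{p\in P}\Gamma_p$ belongs to $\mathcal R$,
its Hausdorff distance from $R$ is at most $\e$, and $X_c(R')$ is finite. This
proves the claim.

For continuous $c$ and $n\in\om$ put
\[
Y_{c,n}(R)=W_n\bigl(X_c(R)\cup\{q_0,\dots,q_n\}\bigr).
\]
The set $X_c(R)$ is the image of $R$ under a fixed continuous map, so
$Y_{c,n}:\mathcal R\to\mathcal K(G)$ is continuous. By the claim,
$Y_{c,n}^{-1}(\mathcal J)$ is a dense $G_\delta$ subset of $\mathcal R$. There
are only countably many pairs $(c,n)$, so we can fix $R\in\mathcal R$ for
which all the sets $Y_{c,n}(R)$ belong to $\mathcal J$.

Now let $d:2^\om\to\{0,1\}$ be the characteristic function of a non-Borel set,
and put
\[
H=\gen{X_d(R)\cup Q}.
\]
An element of $H$ involves generators from only finitely many sets
$X^{d(\al)}_\al(R)$, and on a finite set $d$ agrees with some continuous
function $c$. Hence $H$ is covered by the sets $Y_{c,n}(R)$.

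Suppose that $B$ is an $H$-invariant Borel set other than $\eset$ and $G$.
Then
\[
S=\Stab(B)=\{g\in G:\forall y\ (y\in B\Leftrightarrow gy\in B)\}
\]
is a proper coanalytic subgroup containing $H$. Since $Q\su S$ and $QC=G$, we
have $C\not\su S$. By \eqref{eq:product}, $S$ cannot contain both
$X^0_\al(R)$ and $X^1_\al(R)$. It does contain $X_\al^{d(\al)}(R)$, so
\[
d^{-1}(i)=\{\al: X^i_\al(R)\su S\}\qquad(i=0,1).
\]
Both of these sets are coanalytic, and they are complementary. So they are
Borel, contrary to the choice of $d$.
\end{proof}

The nonempty compact sets of Haar measure zero form a family $\mathcal J$ as
in the theorem, by outer regularity. In $\RR^n$ so do those of Hausdorff
dimension zero, since a compact set has dimension zero iff for every $j\ge1$
it can be covered by finitely many open balls whose radii satisfy
$\sum r_i^{1/j}<1/j$.

\begin{corollary}
For every $n\ge1$ there is a subgroup $H$ of $\RR^n$, contained in a
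$\si$-compact set of Hausdorff dimension zero, such that $\eset$ and $\RR^n$
are the only Borel sets $B$ with $B+H=B$.
\end{corollary}

Finally we remove the assumption of metrisability. Locally compact groups are
assumed to be Hausdorff.

\begin{corollary}\label{c:lc}
Every non-discrete locally compact group $G$ has a subgroup $H$, contained in
a $\si$-compact set of Haar measure zero, such that every nonempty
$H$-invariant Borel set has an interior point. Consequently, there is no
invariant Borel hull operation on any left invariant ideal that contains the
$\si$-compact null sets and no nonempty open set. In particular, there is none
on the meager ideal of $G$.
\end{corollary}

\begin{proof}
Let $G_0$ be a compactly generated open subgroup of $G$. By the
Kakutani--Kodaira theorem \cite[8.7]{HR}, the intersection of countably many
neighbourhoods of the identity in $G_0$ always contains a compact normal
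subgroup $N$ of $G_0$ such that $G_1=G_0/N$ is second countable. Using
neighbourhoods whose measures tend to zero, we can assume that $N$ is null,
hence not open. Then $G_1$ is a non-discrete locally compact Polish group.
Apply Theorem \ref{t:subgroup} to $G_1$ and its compact null sets to get a
subgroup $H_1$, and let $H=\pi^{-1}(H_1)$, where $\pi:G_0\to G_1$ is the
quotient map. This map is proper and carries Haar measure to Haar measure, so
$H$ is contained in a $\si$-compact null set.

Let $B$ be a nonempty $H$-invariant Borel set. After a right translation we
can assume that $B_0=B\cap G_0$ is nonempty. Let $\nu$ be the Haar probability
measure of $N$. For every Borel set $E\su G_0$ the function
$xN\mapsto\nu(x^{-1}E\cap N)$ is Borel on $G_1$. Indeed, for open $E$ it is
lower semicontinuous by the inner regularity of $\nu$, and the general case
follows from Dynkin's lemma. Since $B_0$ is a union of cosets of $N$, for
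$E=B_0$ this is the characteristic function of $\pi(B_0)$. So $\pi(B_0)$ is a
nonempty $H_1$-invariant Borel set. Hence $\pi(B_0)=G_1$, and $B$ contains the
open set $G_0$.

The second statement follows by applying \eqref{eq:stab} to $A=H$. For the
third, note that compact null sets are nowhere dense.
\end{proof}

\begin{remark}
The proof of Theorem \ref{t:subgroup} needs a compact set with nonempty
interior. In the groups that are not locally compact, Theorems
\ref{t:analytic} and \ref{t:Ksigma} only provide meager unions of cosets
without an invariant hull. We do not know whether a single coset always
suffices.
\end{remark}

\begin{question}
Does every non-discrete Polish group $G$ have a meager subgroup $H$ such that
the only $H$-invariant Borel sets are $\eset$ and $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} M.~Balcerzak and T.~Filipczak, On monotone hull operations,
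\textsl{Math. Log. Q.} \textbf{57} (2011), 186--193.

\bibitem{EM} M.~Elekes and A.~M\'ath\'e, Can we assign the Borel hulls in a
monotone way?, \textsl{Fund. Math.} \textbf{205} (2009), 105--115.

\bibitem{EKM} P.~Erd\H{o}s, K.~Kunen and R.~D.~Mauldin, Some additive
properties of sets of real numbers, \textsl{Fund. Math.} \textbf{113} (1981),
187--199.

\bibitem{FRS} T.~Filipczak, A.~Ros{\l}anowski and S.~Shelah, On Borel hull
operations, \textsl{Real Anal. Exchange} \textbf{40} (2015), 129--140.

\bibitem{HR} E.~Hewitt and K.~A.~Ross: \textsl{Abstract Harmonic Analysis,
Vol.~I.} Second edition. Springer-Verlag, 1979.

\bibitem{Ke} A.~S.~Kechris: \textsl{Classical Descriptive Set Theory.}
Springer-Verlag, 1995.

\bibitem{Ko} T.~W.~K\"orner, Besicovitch via Baire, \textsl{Studia Math.}
\textbf{158} (2003), 65--78.

\bibitem{Po} M.~Po\'or, Answer to a question of Ros{\l}anowski and Shelah,
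arXiv:1610.00614.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, Small-large subgroups of the
reals, \textsl{Math. Slovaca} \textbf{68} (2018), 473--484.

\bibitem{Va} R.~Vaught, Invariant sets in topology and logic,
\textsl{Fund. Math.} \textbf{82} (1974), 269--294.

\end{thebibliography}

\end{document}
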